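\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\EFone}{\ensuremath{\mathrm{EF1}}}
\newcommand{\EFk}{\ensuremath{\mathrm{EF}k}}
\newcommand{\PO}{\ensuremath{\mathrm{PO}}}
\newcommand{\sh}{\operatorname{sh}}

\title{Envy-Freeness up to One Good and Approximate Pareto Optimality:\\
The Tight Bound for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much Pareto efficiency can be guaranteed together with
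envy-freeness up to one good (\EFone). For monotone subadditive valuations,
Barman and Suzuki \cite{BS26} showed that an \EFone+$\frac12$-\PO\ allocation
always exists, and Mackenzie and Suzuki \cite{MS26} showed that the factor cannot
exceed $\frac1{\sqrt2}$. We close this gap: the optimal factor is $\frac12$. For
every $\varepsilon>0$ and $k\ge1$, we give an instance with $O(1/\varepsilon)$
agents and $O(k/\varepsilon^2)$ goods in which each \EFk\ allocation can be
improved for all agents at once by a factor of $2-\varepsilon$.

The factor $\frac1{\sqrt2}$, which is tight for two agents, already fails for
three: an instance with eleven goods admits no \EFone+$\frac23$-\PO\ allocation.
On the positive side, two agents with monotone submodular valuations always
admit an \EFone+$\frac45$-\PO\ allocation. Hence, for two agents, submodularity
permits a strictly better guarantee than subadditivity.
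\end{abstract}

\section{Introduction}

An allocation of indivisible goods is usually judged by two criteria. The first
is \emph{fairness}, and its most common form is \emph{envy-freeness up to one
good} (\EFone) \cite{Budish11}: any envy should disappear once a single good is
taken out of the envied bundle. The second is \emph{efficiency}, and its most
common form is \emph{Pareto optimality} (\PO). Each can be achieved on its own
for all monotone valuations, the former by the algorithm of \cite{LMMS04}.

For additive valuations the two criteria can be met together, since a maximum
Nash welfare allocation satisfies both \cite{CKMPSW19}. The same work shows that
they can conflict for subadditive valuations. Chandramouleeswaran and Nimbhorkar
\cite{CN26} and, independently, Mackenzie and Suzuki \cite{MS26} recently showed
that they can conflict even for two submodular agents. Beyond additivity, one of
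the criteria must therefore be relaxed.

The results of \cite{CN26} keep \PO\ and relax fairness. Here we keep fairness
and relax efficiency. An allocation is \emph{$\alpha$-\PO} if no other allocation
improves every agent by a factor greater than $1/\alpha$. Barman and Suzuki
\cite{BS26} proved that subadditive valuations always admit an \EFone\ allocation
with at least half of the optimal Nash welfare, and hence an
\EFone+$\frac12$-\PO\ allocation. For two agents they obtained the factor
$\frac1{\sqrt2}$. Mackenzie and Suzuki \cite{MS26} took up the question of the
best possible factor. They ruled out every factor above $\frac1{\sqrt2}$, for each
number $n\ge2$ of agents. This settles the case of two agents and leaves the
general answer in $\bigl[\frac12,\frac1{\sqrt2}\bigr]$.

An upper bound on Nash welfare does not answer this question. To rule out
$\alpha$-\PO, one must improve \emph{every} agent in \emph{every} \EFone\
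allocation, including the agent whom that allocation treats best.

\subsection{Our Contributions}

We begin, in Section~\ref{sec:two-thirds}, with a small example showing that the
two-agent factor does not extend to any larger number of agents.

\begin{restatable}{theorem}{TwoThirds}\label{thm:two-thirds}
For every $n\ge3$, there is an instance with $n$ agents, $5n-4$ goods, and
monotone subadditive valuations that admits no \EFone+$\frac23$-\PO\ allocation.
\end{restatable}

Our main result, proved in Section~\ref{sec:half}, lowers the bound all the way
to $\frac12$. It holds even for the weaker fairness notion \EFk, which allows $k$
deletions.

\begin{restatable}{theorem}{Half}\label{thm:half}
Let $k\ge1$ be an integer and let $\alpha\in(\frac12,1]$. For every
$n\ge 702/(\alpha-\frac12)$, there is an instance with $n$ agents and monotone
subadditive valuations that admits no \EFk+$\alpha$-\PO\ allocation.
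\end{restatable}

Together with \cite{BS26}, this resolves the question: for every $k\ge1$,
subadditive valuations guarantee an \EFk+$\alpha$-\PO\ allocation \emph{if and only
if} $\alpha\le\frac12$. Leaving goods unallocated does not help, and
$O(k/\varepsilon^2)$ goods suffice for $\alpha=\frac12+\varepsilon$
(Remarks~\ref{rem:partial} and~\ref{rem:size}). We have not optimized the
constant $702$.

It is natural to ask whether submodular valuations behave better. For two agents,
the known bounds were $\frac1{\sqrt2}$ from below \cite{BS26} and $\frac{23}{24}$
from above \cite{MS26}, so the two classes had not been separated. We separate
them in Section~\ref{sec:four-fifths}.

\begin{restatable}{theorem}{FourFifths}\label{thm:four-fifths}
If two agents have monotone submodular valuations, then an
\EFone+$\frac45$-\PO\ allocation exists.
\end{restatable}

We do not determine the exact factor for a fixed number $n\ge3$ of subadditive
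agents, nor the exact factor for submodular valuations.

\subsection{Closest Earlier Work}

Our techniques build on \cite{CN26}. In the \EFk+\PO\ counterexample of that
paper, the two valuations are permuted copies of each other. The Pareto frontier
collapses to two allocations, which the permutation exchanges. In each of them,
the worse-off agent values the other bundle just above her own, even after $k$
deletions. We use the same plan with a cyclic permutation of many roles.

Two further ingredients turn the small loss in that example into a factor of two.
First, a counting argument makes the envy of one agent destroy the value of all
the other bundles. Second, the roles are arranged in slowly decreasing levels, so
that the agent who fares best in a fair allocation can still be nearly doubled.
The idea that one poor agent can force all other agents to lose half their value
appears in the Nash welfare bound for $\mathrm{EFX}$ of \cite{CGH19}.

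Theorem~\ref{thm:four-fifths} uses the other main tool of \cite{CN26}: two
consecutive Pareto optimal allocations with opposite envy, and the four sets in
which their bundles meet. We combine it with the standard discrete cut-and-choose
argument (see \cite{OPS21}) and with the additive lower bounds on submodular
functions from \cite{LLN06}.

\subsection{Further Related Work}

Exact \EFone+\PO\ allocations exist for matroid-rank valuations \cite{BCIZ21} and
for their common-weight generalization \cite{MS26}. For two submodular agents,
\cite{CN26} guarantees $\frac23$-\EFone\ together with exact \PO\ and rules out
every factor above $\frac34$. Teh \cite{Teh26} determines the number of goods at
which \EFone+\PO\ first fails for two agents with strictly increasing valuations.

For the stronger notion $\mathrm{EFX}$, tradeoffs with Nash welfare are studied
in \cite{CGH19,FMP24}. Mahabadi, Ramakrishnan, and Tarnawski \cite{MRT26} show
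that $\mathrm{EFX}$ conflicts with \PO\ even for positive additive values.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:two-thirds} gives the
small example, and Section~\ref{sec:half} proves the tight bound.
Section~\ref{sec:four-fifths} treats two submodular agents. These three sections
can be read independently.

\section{Preliminaries}\label{sec:prelims}

There are $n$ agents and a finite set $M$ of goods, and we write
$[n]=\{1,\dots,n\}$. The valuation $v_i\colon2^M\to\mathbb R_{\ge0}$ of agent $i$
is monotone and satisfies $v_i(\varnothing)=0$. A valuation $v$ is
\emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq M$. It is
\emph{submodular} if $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$ for all
$S,T\subseteq M$.

An \emph{allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$, and $v_i(X_i)$ is
the \emph{utility} of agent $i$. Agent $i$ \emph{envies} agent $j$ if
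$v_i(X_j)>v_i(X_i)$. The allocation is \EFk\ if, for all $i\ne j$, some
$D\subseteq X_j$ with $|D|\le k$ satisfies $v_i(X_i)\ge v_i(X_j\setminus D)$. It
is \PO\ if every allocation that raises some utility lowers another.

Following \cite{MS26}, for $\alpha\in(0,1]$ we call $X$ \emph{$\alpha$-\PO} if
there is no allocation $Y$ with
\[
 \alpha\, v_i(Y_i)>v_i(X_i)\qquad\text{for every agent } i.
\]
Every \PO\ allocation is $\alpha$-\PO. The definition in \cite{BS26} is slightly
more demanding, as it also forbids a $Y$ for which these inequalities hold weakly
and one holds strictly. Our nonexistence results therefore hold under both
definitions. So does the following result, which we use only to conclude that
Theorem~\ref{thm:half} is tight.

\begin{proposition}[\cite{BS26}]\label{prop:BS}
For any number of agents with monotone subadditive valuations, an
\EFone+$\frac12$-\PO\ allocation exists.
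\end{proposition}

We also use two folklore facts, both immediate from the definition. A valuation
whose values on nonempty sets lie in $[1,2]$ is subadditive. A pointwise maximum
of subadditive valuations is subadditive.

\section{Nonexistence of \texorpdfstring{\EFone+$\frac23$-\PO}{EF1+2/3-PO}
Allocations for Three or More Agents}\label{sec:two-thirds}

Fix $n\ge3$. The goods consist of $n-2$ disjoint \emph{triples} and a further set
\[
 G=\{y,z\}\cup\{a_i,a_i' : i\in[n]\}.
\]
This gives $3(n-2)+2n+2=5n-4$ goods. For $i\in[n]$, put $T_i=\{z,a_i,a_i'\}$ and
$B_i=G\setminus T_i$. Note that every $B_i$ contains $y$. Agent $i$ values a
nonempty set $S$ at the largest applicable entry of Table~\ref{tab:small}. The
valuations differ only by permutations of the pairs $\{a_i,a_i'\}$.

\begin{table}[ht]
\centering
\begin{tabular}{lr}
\toprule
Condition on $S$ & Value for agent $i$\\
\midrule
$S\ne\varnothing$ & $50$\\
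$S$ contains two goods of one triple & $66$\\
$T_i\subseteq S$ & $76$\\
$|B_i\setminus S|\le1$ & $77$\\
$B_j\subseteq S$ for some $j\ne i$ & $100$\\
$S$ contains a whole triple & $116$\\
\bottomrule
\end{tabular}
\caption{The valuations for Theorem~\ref{thm:two-thirds}.}
\label{tab:small}
\end{table}

\TwoThirds*

\begin{proof}
The valuations are monotone. For subadditivity, let $S$ and $T$ be nonempty, so
that $v_i(S)+v_i(T)\ge100$. If $v_i(S\cup T)=116$, then one of $S,T$ contains two
goods of a triple, and the sum is at least $66+50=116$.

Call a set $S$ \emph{$i$-large} if $T_i\subseteq S$ or $|B_i\setminus S|\le1$. For
$i\ne j$ we have $|T_i\cap T_j|=1$, $|T_i\cap B_j|=2$, and $|B_i\cap B_j|\ge3$.
Hence every $i$-large set meets every $j$-large set.

Let $X$ be an \EFone\ allocation. At most one agent $i$ has an $i$-large bundle,
and at most $n-2$ agents hold two goods of one triple.

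\begin{claim}\label{clm:noB}
If $j\ne \ell$, then $B_\ell\not\subseteq X_j$.
\end{claim}

\begin{proof}
Suppose $B_\ell\subseteq X_j$. After any one deletion, agent $\ell$ still values
$X_j$ at $77$ or more, so $v_\ell(X_\ell)\ge77$. Her bundle is disjoint from
$B_\ell$, and in particular lacks $y$. It must therefore contain a whole triple.
By \EFone\ towards $\ell$, every other agent has utility at least $66$.

Consider an agent $h\notin\{j,\ell\}$. Her bundle lacks $y$, and it is not
$h$-large because $X_j$ is $\ell$-large. Thus she holds two goods of one triple.
So all $n-1$ agents other than $j$ hold two goods of one triple, which is
impossible.
\end{proof}

By Claim~\ref{clm:noB}, an agent $i$ with utility above $50$ has an $i$-large
bundle or two goods of one triple. There are at most $n-1$ such agents, so some
agent $\ell$ has utility at most $50$. Consequently no bundle contains a whole
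triple: it would not be her own, and she would value it at $66$ or more after any
one deletion.

It follows that all utilities are at most $77$, and at most one exceeds $66$.
Since $n\ge3$, some agent $j\ne\ell$ has utility at most $66$. Give $T_\ell$ to
agent $\ell$, give $B_\ell$ to agent $j$, and give one triple to each remaining
agent. The new utilities are $76$, $100$, and $116$. Since
\[
 \tfrac23\cdot76>50,\qquad \tfrac23\cdot100>66,\qquad \tfrac23\cdot116>77,
\]
the allocation $X$ is not $\frac23$-\PO.
\end{proof}

\section{Nonexistence of
\texorpdfstring{\EFk+$(\frac12+\varepsilon)$-\PO}{EFk+(1/2+epsilon)-PO}
Allocations}\label{sec:half}

\Half*

We first describe the idea informally. In our instance, most agents have utility
about $1$ in every \EFk\ allocation, but a few may have utility about $2$.
Doubling these few requires bundles worth about $4$. By subadditivity, one half of
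such a bundle is still worth about $2$. If many agents could hold such halves at
once, there would be too many agents to double. We prevent this by building
several efficient allocations that cut across one another. An \EFk\ allocation can
draw significant value from only one of them, and it is then dominated by the
next one in a cyclic order.

\subsection{The Instance}

Fix $k$, $\alpha$, and $n$ as in the theorem, and put
\[
 r=\lfloor n/351\rfloor,\qquad q=n+49r,\qquad \gamma=2^{1/(r+3)}.
\]
Then $r\ge1$ and $q\ge400r$. Since $2^x\le1+x$ for $x\in[0,1]$ and $r+3>n/351$,
\begin{equation}\label{eq:alpha}
 \frac{\gamma^4}{2}\le\frac12+\frac{2}{r+3}<\frac12+\frac{702}{n}\le\alpha .
\end{equation}

\paragraph{Goods.}
Let $M=[q]^{r+1}\times[2k+1]$, and index the first $r+1$ coordinates by
$\mathbb Z_{r+1}$. Coordinate $w$ partitions $M$ into $q$ \emph{cells}, and we call
this partition \emph{layout} $w$. We use only the following property: for some
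integer $c\ge2k+1$,
\begin{equation}\label{eq:cross}
 \text{any two cells of different layouts share exactly $c$ goods.}
\end{equation}
Thus each cell has $cq$ goods, and $|M|=cq^2$.

The cells of each layout $w$ are grouped, by the same rule in every layout, as
follows:
\begin{enumerate}
\item one cell is the \emph{token} $T^w$;
\item $50r$ cells form $r$ \emph{estates} $E^w_1,\dots,E^w_r$, each the union of
$50$ cells;
\item the remaining $q-1-50r=n-r-1$ cells are \emph{plain}.
\end{enumerate}
The \emph{share} of a set $S$ in an estate $E$ is $\sh(S,E)=|S\cap E|/|E|$. The set
$S$ \emph{nearly contains} a cell $C$ if $|C\setminus S|\le k$.

Deleting at most $k$ goods lowers a share by at most
$\delta=k/(50cq)<1/(100q)$. Since $\gamma-1\ge(\ln2)/(r+3)>1/(50q)$, we have
\begin{equation}\label{eq:delta}
 \frac15+\delta<\frac14\qquad\text{and}\qquad\frac12+\delta\le\frac\gamma2 .
\end{equation}

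\paragraph{Agents.}
There are $n-r-1$ identical \emph{ordinary} agents and $r+1$ \emph{rotating}
agents, the latter indexed by $\mathbb Z_{r+1}$. For $s\in\{0,\dots,r\}$, rotating
agent $i$ has \emph{rank} $s$ in layout $i+s$. Each layout therefore has exactly
one rotating agent of each rank. Define
\[
 e_s=2\gamma^{-s}\quad(0\le s\le r),\qquad t_s=\frac{2e_s}{\gamma}\quad(1\le s\le r).
\]
Then
\[
 1<\gamma<\gamma^2<\gamma^3=e_r<\dots<e_1<e_0=2\qquad\text{and}\qquad t_s<4 .
\]
Each agent values a nonempty set $S$ at the largest applicable entry in her column
of Table~\ref{tab:main}. The valuations of the rotating agents differ only by
cyclic shifts of the coordinates.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Condition on $S$ & Ordinary agent & Rotating agent $i$\\
\midrule
$S\ne\varnothing$ & $1$ & $1$\\
$\sh(S,E)\ge\frac15$ for some estate $E$ & $\gamma$ & $\gamma$\\
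$S$ nearly contains a plain cell of some layout $w$ & $\gamma^2$ &
  $e_s$, where $w=i+s$\\
$\sh(S,E)>\frac12$ for some estate $E$ & $\gamma^3$ & $\gamma^3$\\
$S$ contains a plain cell & $2$ & ---\\
$T^i\subseteq S$ & --- & $2/\gamma$\\
always, for each $s\in[r]$ & --- & $t_s\cdot\sh(S,E^{i+s}_s)$\\
\bottomrule
\end{tabular}
\caption{The valuations for Theorem~\ref{thm:half}.}
\label{tab:main}
\end{table}

All valuations are monotone. The first six rows define a valuation with values in
$[1,2]$ on nonempty sets, and each term in the last row is additive. Hence all
valuations are subadditive. We call the terms in the last row \emph{estate terms}.
An estate term is less than $1$ whenever the corresponding share is at most
$\frac14$.

\subsection{Structure of Allocations}

The two lemmas of this subsection hold for an arbitrary allocation $X$.

\begin{lemma}\label{lem:basic}
The following statements hold.
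\begin{enumerate}
\item[(a)] Each cell is nearly contained in at most one bundle.
\item[(b)] If at least two bundles nearly contain cells, then all nearly contained
cells belong to one layout.
\item[(c)] At most $q/10$ bundles have a share of at least $\frac15$ in some
estate.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because a cell has more than $2k$ goods. By \eqref{eq:cross}, two
cells of different layouts share more than $2k$ goods, so they cannot be nearly
contained in two different bundles. Now suppose that distinct bundles $X_i$ and
$X_j$ nearly contain cells $C$ and $C'$. Then $C$ and $C'$ have the same layout.
Any bundle differs from $X_i$ or from $X_j$, so every cell that it nearly contains
has this layout too. This proves (b). For (c), each such bundle has at least
$10cq$ of the $cq^2$ goods.
\end{proof}

Say that $X$ is \emph{aligned} with layout $w$ if every cell that is nearly
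contained in a bundle belongs to layout $w$, and every bundle has share less than
$\frac14$ in every estate of every other layout.

\begin{lemma}\label{lem:aligned}
If at most one agent has utility at most $1$, then $X$ is aligned with some
layout.
\end{lemma}

\begin{proof}
By Table~\ref{tab:main}, a bundle that gives its owner utility above $1$ nearly
contains a cell or has a share of at least $\frac15$ in an estate. By
Lemma~\ref{lem:basic}(c), at least $n-1-q/10\ge2$ bundles nearly contain cells. By
Lemma~\ref{lem:basic}(b), all these cells belong to one layout $w$.

Fix a bundle $X_i$ and an estate $E$ of another layout. By
Lemma~\ref{lem:basic}(a), at least $n-2-q/10$ cells of layout $w$ are nearly
contained in bundles other than $X_i$. The bundle $X_i$ has at most $k$ goods in
each of these cells. The number of remaining cells of layout $w$ is at most
\[
 q-(n-2-q/10)=49r+2+q/10,
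\]
and each of them meets $E$ in $50c$ goods. Since $|E|=50cq$, $c>2k$, and
$q\ge400r$,
\[
 \sh(X_i,E)\le\frac{qk+50c\,(49r+2+q/10)}{50cq}
 <\frac1{100}+\frac{51}{400}+\frac1{10}<\frac14 .\qedhere
\]
\end{proof}

\subsection{Every \texorpdfstring{\EFk}{EFk} Allocation Is Dominated}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $X$ be an \EFk\ allocation. We bound the utility of every agent in three
steps, and then exhibit the dominating allocation.

\begin{claim}\label{clm:plain}
No bundle contains a plain cell.
\end{claim}

\begin{proof}
Suppose $X_j$ contains a plain cell of layout $w$. After any $k$ deletions, it
still nearly contains that cell. By \EFk, every agent $i\ne j$ therefore satisfies
\begin{equation}\label{eq:content}
 v_i(X_i)\ge
 \begin{cases}
  \gamma^2 & \text{if $i$ is ordinary},\\
  e_s & \text{if $i$ is rotating and has rank $s$ in layout $w$}.
 \end{cases}
\end{equation}
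By Lemma~\ref{lem:aligned}, $X$ is aligned with a layout. This layout must be $w$,
since $X_j$ contains one of its cells.

We show that every bundle nearly contains a plain cell of layout $w$ or has share
greater than $\frac12$ in an estate of layout $w$. This is true of $X_j$. Suppose
it fails for $X_i$, where $i\ne j$. By alignment, $X_i$ then nearly contains no
plain cell of any layout, and all its shares are at most $\frac12$. So the first
five rows of Table~\ref{tab:main} give agent $i$ at most $\gamma$. If $i$ is
ordinary, this contradicts \eqref{eq:content}.

Suppose $i$ is rotating and has rank $s$ in layout $w$. By alignment, she can hold
her token only if $s=0$, and then it gives her $2/\gamma<e_0$. Her estate terms
from other layouts are less than $1$. If $s\ge1$, her estate term from layout $w$
is at most $t_s/2=e_s/\gamma<e_s$. Thus $v_i(X_i)<e_s$, again contradicting
\eqref{eq:content}.

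Each plain cell is nearly contained in at most one bundle, and in each estate at
most one bundle has share greater than $\frac12$. Layout $w$ has $n-r-1$ plain
cells and $r$ estates, so it accounts for at most $n-1$ bundles. But there are $n$
bundles, a contradiction.
\end{proof}

In particular, every ordinary agent has utility at most $\gamma^3$.

\begin{claim}\label{clm:half}
Every bundle has share at most $\gamma/2$ in every estate.
\end{claim}

\begin{proof}
By Claim~\ref{clm:plain}, an ordinary agent has utility above $\gamma^2$ only if
her share in some estate exceeds $\frac12$. By Lemma~\ref{lem:basic}(c), the number
of ordinary agents with utility at most $\gamma^2$ is at least
\[
 n-r-1-q/10=9q/10-50r-1\ge2 .
\]
Given a bundle $X_j$, choose such an agent $i\ne j$. By \EFk, there is a set $D$
of at most $k$ goods with $v_i(X_j\setminus D)\le\gamma^2$. All shares of
$X_j\setminus D$ are then at most $\frac12$, and the claim follows from
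\eqref{eq:delta}.
\end{proof}

\begin{claim}\label{clm:ranks}
There is a layout $w$ such that, for each $s\in\{0,\dots,r\}$, the rotating agent
of rank $s$ in layout $w$ has utility at most $e_s$.
\end{claim}

\begin{proof}
First suppose that $X$ is aligned with a layout $w$, and consider the agent of
rank $s$ in it. The first, second, and fourth rows of Table~\ref{tab:main} give
her at most $\gamma^3\le e_s$. The third row can apply only to layout $w$, and then
gives $e_s$. She can hold her token only if $s=0$, and it gives less than $e_0$.
Her estate terms from other layouts are less than $1$. If $s\ge1$, her estate term
from layout $w$ is at most $t_s\gamma/2=e_s$, by Claim~\ref{clm:half}. So the
claim holds for $w$.

Now suppose that $X$ is not aligned with any layout. By Lemma~\ref{lem:aligned},
two agents have utility at most $1$. Given a bundle $X_j$, one of these agents
differs from $j$. By \EFk, she values $X_j\setminus D$ at no more than $1$ for
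some set $D$ of at most $k$ goods. All shares of $X_j\setminus D$ are then less
than $\frac15$. By \eqref{eq:delta}, all shares of all bundles are less than
$\frac14$, so all estate terms are less than $1$.

If two bundles nearly contained cells, Lemma~\ref{lem:basic}(b) would make $X$
aligned. Hence at most one bundle nearly contains a cell. It follows that every
rotating agent has utility at most $2=e_0$, and all but at most one of them have
utility at most $\gamma\le e_r$. If there is an exceptional agent $i$, take $w=i$,
where she has rank $0$. Otherwise take any $w$.
\end{proof}

Let $w$ be as in Claim~\ref{clm:ranks}, and let $Y$ distribute layout $w+1$ as
follows. Each ordinary agent receives one plain cell. The agent of rank $0$ in
layout $w+1$ receives $T^{w+1}$. For $s\in[r]$, the agent of rank $s$ in layout
$w+1$ receives $E^{w+1}_s$. In passing from layout $w$ to layout $w+1$, rank $s<r$
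becomes rank $s+1$, and rank $r$ becomes rank $0$. The utilities therefore compare
as follows.
\[
\begin{array}{lccc}
\toprule
\text{Agent} & \text{In $X$, at most} & \text{In $Y$, at least} & \text{Ratio}\\
\midrule
\text{ordinary} & \gamma^3 & 2 & 2/\gamma^3\\
\text{rank $s<r$ in layout $w$} & e_s & t_{s+1} & 2/\gamma^2\\
\text{rank $r$ in layout $w$} & \gamma^3 & 2/\gamma & 2/\gamma^4\\
\bottomrule
\end{array}
\]
All utilities in $Y$ are positive. By \eqref{eq:alpha}, every agent $i$ satisfies
\[
 \alpha\,v_i(Y_i)>\frac{\gamma^4}{2}\,v_i(Y_i)\ge v_i(X_i).
\]
Hence $X$ is not $\alpha$-\PO.
\end{proof}

\begin{remark}\label{rem:partial}
The proof uses only that the bundles of $X$ are disjoint. The theorem therefore
remains true if the \EFk\ allocation may leave any number of goods unallocated.
\end{remark}

\begin{remark}\label{rem:size}
Polynomially many goods suffice. For $\alpha=\frac12+\varepsilon$, let
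$r=\lceil2/\varepsilon\rceil$, choose a prime $q\in[400r,800r]$, and put
$n=q-49r$. Take $M=\mathbb F_q^2\times[2k+1]$. For $w\in\{0,\dots,r\}$, let the
cells of layout $w$ be the level sets of the map $(x,y,j)\mapsto x+wy$. Two
nonparallel lines meet in one point, so \eqref{eq:cross} holds with $c=2k+1$.
Moreover, $\gamma^4/2\le\frac12+\frac2{r+3}<\alpha$. The proof applies unchanged,
with $O(1/\varepsilon)$ agents and $O(k/\varepsilon^2)$ goods.
\end{remark}

\section{Existence of \texorpdfstring{\EFone+$\frac45$-\PO}{EF1+4/5-PO}
Allocations for Two Submodular Agents}\label{sec:four-fifths}

\FourFifths*

We first show how to turn an allocation with envy into an \EFone\ allocation. The
envious agent loses nothing, and the other agent keeps a large value. We then
apply this step twice, once in each direction.

\subsection{Removing Envy}

A \emph{prefix} of an ordered set may be empty or the whole set.

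\begin{lemma}\label{lem:order}
Let $v$ be monotone and submodular, and let $(A_1,A_2)$ and $(C_1,C_2)$ be
partitions of $M$. Suppose that $v(A_2)\ge\tau$ and $v(C_1),v(C_2)\ge\sigma$. Let
$0\le\theta\le\min\{\sigma,\tau\}$ satisfy
\begin{equation}\label{eq:sqrt}
 \sqrt{\tau-\theta}+\sqrt{\sigma-\theta}\ge\sqrt\tau .
\end{equation}
Then $A_2$ can be ordered so that every prefix $Z$ satisfies
$\max\{v(Z),v(M\setminus Z)\}\ge\theta$.
\end{lemma}

\begin{proof}
Let $R=A_2\cap C_1$ and $S=A_2\cap C_2$, and write $s=v(S)$ and $x=v(A_1)$. Place
the goods of $S$ first, in any order. If $Z\subseteq S$, then $M\setminus Z$
contains $C_1$ and has value at least $\theta$. It remains to order $R$. If
$s\ge\theta$ or $x\ge\theta$, any order works, so assume $s,x<\theta$.

Since $C_2\subseteq A_1\cup S$, subadditivity gives $0<\sigma-x\le s$. Put
$p=(\theta-s)/(\tau-s)\in(0,1]$. By the Cauchy--Schwarz inequality and
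\eqref{eq:sqrt},
\[
 (1-p)+\frac{\sigma-\theta}{s}
 =\frac{\tau-\theta}{\tau-s}+\frac{\sigma-\theta}{s}
 \ge\frac{\bigl(\sqrt{\tau-\theta}+\sqrt{\sigma-\theta}\bigr)^2}{\tau}\ge1 .
\]
Hence
\begin{equation}\label{eq:p}
 p(\sigma-x)\le ps\le\sigma-\theta .
\end{equation}

The functions $H\mapsto v(S\cup H)-s$ and $H\mapsto v(A_1\cup H)-x$ on subsets of
$R$ are normalized, monotone, and submodular. Their values at $R$ are at least
$\tau-s>0$ and $\sigma-x>0$, respectively. For each function, take the marginal
values of the goods along a fixed order of $R$. By submodularity, these define a
nonnegative additive function that lies below the given function and agrees with
it at $R$. After normalizing, we obtain probability measures $\mu$ and $\nu$ on
$R$ such that, for all $H\subseteq R$,
\[
 v(S\cup H)\ge s+\mu(H)(\tau-s),\qquad v(A_1\cup H)\ge x+\nu(H)(\sigma-x).
\]

Order the goods $g\in R$ by nonincreasing $\mu(g)-\nu(g)$. These differences sum
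to zero, so every prefix $H$ of $R$ has $\mu(H)\ge\nu(H)$. Let $Z=S\cup H$. If
$\mu(H)\ge p$, then $v(Z)\ge s+p(\tau-s)=\theta$. Otherwise
$\nu(R\setminus H)>1-p$, and \eqref{eq:p} gives
\[
 v(M\setminus Z)=v\bigl(A_1\cup(R\setminus H)\bigr)
 \ge\sigma-p(\sigma-x)\ge\theta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repair}
Let $v_2$ be submodular, and suppose $M$ can be split into two parts, each worth at
least $\sigma\ge0$ to agent $2$. Let $A$ be an allocation in which agent $1$ envies
agent $2$.
\begin{enumerate}
\item[(a)] If $v_2(A_2)\ge\sigma$, then some \EFone\ allocation $X$ has
$v_1(X_1)\ge v_1(A_1)$ and $v_2(X_2)\ge\frac34\sigma$.
\item[(b)] If $v_2(A_2)\ge\frac54\sigma$, then some \EFone\ allocation $X$ has
$v_1(X_1)\ge v_1(A_1)$ and $v_2(X_2)\ge\frac45\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $(\tau,\theta)=(\sigma,\frac34\sigma)$ and
$(\tau,\theta)=(\frac54\sigma,\frac45\sigma)$ satisfy \eqref{eq:sqrt} with
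equality. Order $A_2$ by Lemma~\ref{lem:order}, applied to $v_2$ with the
appropriate pair.

Take the shortest prefix that agent $1$ strictly prefers to its complement in $M$.
It exists because she envies agent $2$, and it is nonempty. Write it as
$L\cup\{g\}$, where $g$ is its last good, and let $L'=M\setminus(L\cup\{g\})$. Then
\[
 v_1(L\cup\{g\})>v_1(L'),\qquad v_1(L'\cup\{g\})\ge v_1(L),\qquad A_1\subseteq L'.
\]
If $v_1(L)\ge v_1(L')$, cut $M$ into $L$ and $L'\cup\{g\}$. Otherwise, cut it into
$L\cup\{g\}$ and $L'$. In both cases each part is worth at least
$v_1(L')\ge v_1(A_1)$ to agent $1$. She has no envy if she receives the part
containing $g$. If she receives the other part, deleting $g$ removes her envy.

Let agent $2$ choose the part she prefers. She has no envy, so the allocation is
\EFone. One of the two parts is a prefix of $A_2$, so her utility is at least
$\theta$.
\end{proof}

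\subsection{Consecutive Pareto Optimal Allocations}

\begin{proof}[Proof of Theorem~\ref{thm:four-fifths}]
Assume that no \EFone\ allocation is $\frac45$-\PO. Then no \PO\ allocation is
\EFone, so each \PO\ allocation has an envious agent. As in \cite{CN26}, sort the
\PO\ allocations so that the utility of agent $1$ never decreases. The utility of
agent $2$ then never increases.

Agent $2$ has utility $v_2(M)$ at the start of the list, so agent $1$ is envious
there. Agent $1$ has utility $v_1(M)$ at the end, so she is not envious there. Let
$A$ be the last allocation in which agent $1$ is envious, and let $B$ be the next
one. Agent $2$ is envious in every allocation after $A$.

Put $a=v_1(A_1)$ and $b=v_2(B_2)$. Both parts of $A$ are worth at least $a$ to
agent $1$, and both parts of $B$ are worth at least $b$ to agent $2$. Moreover,
$v_2(A_2)\ge b$.

\begin{claim}\label{clm:notch}
No allocation $Y$ satisfies both $v_1(Y_1)>a$ and $v_2(Y_2)>b$.
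\end{claim}

\begin{proof}
Every allocation is weakly dominated by a \PO\ allocation, so we may assume that
$Y$ is \PO. If $v_1(Y_1)>a$, then $Y$ is $B$ or comes after $B$. Hence
$v_2(Y_2)\le b$.
\end{proof}

Apply Lemma~\ref{lem:repair}(a) to $A$ with $\sigma=b$. It gives an \EFone\
allocation in which the agents have utilities at least $a$ and $\frac34b$. That
allocation is not $\frac45$-\PO, so some allocation $Y$ satisfies
\[
 v_1(Y_1)>\tfrac54a,\qquad v_2(Y_2)>\tfrac{15}{16}b .
\]
We may take $Y$ to be \PO. It comes after $A$ in the list, so agent $2$ is envious
in $Y$.

Now apply Lemma~\ref{lem:repair}(b) to $Y$, with the agents interchanged and
$\sigma=a$. It gives an \EFone\ allocation in which the agents have utilities at
least $\frac45a$ and $\frac{15}{16}b$. That allocation is not $\frac45$-\PO\
either, so some allocation $Y'$ satisfies
\[
 v_1(Y_1')>a,\qquad v_2(Y_2')>\tfrac{75}{64}b\ge b .
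\]
This contradicts Claim~\ref{clm:notch}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:four-fifths} cannot be extended to subadditive valuations,
because $\frac45>\frac1{\sqrt2}$ and \cite{MS26} rules out every factor above
$\frac1{\sqrt2}$ for two subadditive agents. With the submodular example of
\cite{MS26}, the optimal factor for two submodular agents lies in
$\bigl[\frac45,\frac{23}{24}\bigr]$.
\end{remark}

\end{document}
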